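\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}^u}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}
\title{An expansion to all orders of the critical threshold for \\ the vacant set of random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacant set of random interlacements on $\Z^d$, $d\ge3$, percolates below a critical level $u_*(d)$, and Sznitman proved that $u_*(d)\sim\ln(d)$ as $d\to\infty$. We show that $u_*(d)$ has an asymptotic expansion to all orders in $1/(2d)$, whose coefficients are rational polynomials in $\ln(2d)$. It begins with
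\[
u_*(d)=\ln(2d)+\frac{3\ln(2d)-\frac52}{2d}+\frac{12\ln(2d)-\frac{97}{8}}{(2d)^2}+O\Big(\frac{\ln^3(d)}{d^3}\Big).
\]
In particular, the critical density of the vacant set is asymptotic to $1/(2d)$, which answers a question of Sznitman. The proof is based on first and second moments and does not use the lace expansion.
\end{abstract}

\section{Introduction}

Random interlacements, constructed by Sznitman in \cite{Sz10}, form a Poisson cloud of doubly infinite random walk trajectories in $\Z^d$, $d\ge3$, with intensity proportional to a parameter $u>0$. The sites that no trajectory visits make up the vacant set $\V$. Its law is determined by
\begin{equation}\label{law}
\PP[K\subseteq\V]=e^{-u\,\capa(K)}\qquad\text{for all finite }K\subseteq\Z^d,
\end{equation}
where $\capa(K)$ is the capacity of $K$. By \cite{SS,Sz10} there is a threshold $u_*=u_*(d)\in(0,\infty)$ such that $\V$ almost surely has an infinite component if $u<u_*$ and has none if $u>u_*$. This phase transition is sharp \cite{DGRST}.

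Much less is known about its location. R\'ath \cite[Theorem 1.1]{Rath} gave explicit bounds on $u_*(d)$ for every $d\ge3$. As $d\to\infty$, his lower bound tends to zero and his upper bound grows at least linearly. To our knowledge, the best result in high dimension is that of Sznitman \cite{SzLower,SzUpper}:
\begin{equation}\label{sznitman}
u_*(d)=(1+o(1))\ln(d).
\end{equation}
This identifies the critical density $\PP[0\in\mathcal V^{u_*}]$ only as $d^{-1+o(1)}$, and \cite[Remark 4.1]{SzUpper} asks whether it is asymptotic to $1/(2d)$. That is the case for the critical probability of Bernoulli percolation \cite{Kesten}. For that model the lace expansion also yields an expansion to all orders in the bond case \cite{HS} and three terms in the site case \cite{HM}.

\medskip

In this paper we determine $u_*(d)$ up to an arbitrary negative power of $d$.

\begin{theorem}\label{main}
There are polynomials $P_1,P_2,\dots$ with rational coefficients and $\deg P_j\le j$ such that the following holds. For every $k\ge1$ there is $C(k)<\infty$ such that for all $d\ge3$,
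\begin{equation}\label{expansion}
\bigg|u_*(d)-\ln(2d)-\sum_{j=1}^{k-1}\frac{P_j(\ln(2d))}{(2d)^j}\bigg|\le C(k)\Big(\frac{\ln(d)}{d}\Big)^k .
\end{equation}
The first two polynomials are $P_1(x)=3x-\frac52$ and $P_2(x)=12x-\frac{97}{8}$.
\end{theorem}

Since $\capa(\{0\})=1-\frac1{2d}+O(d^{-2})$, it follows that
\[
\PP[0\in\mathcal V^{u_*}]=\frac1{2d}\Big(1-\frac{2\ln(2d)-\frac52}{2d}+O\Big(\frac{\ln^2(d)}{d^2}\Big)\Big).
\]
So Sznitman's question has a positive answer. Moreover, for large $d$ the critical density is smaller than $1/(2d-1)$, and hence smaller than the threshold of Bernoulli site percolation. The critical level of the $2d$-regular tree \cite[Proposition 5.2]{Tei} is $\ln(2d)+(3\ln(2d)-1)/(2d)+O(\ln(d)/d^2)$, so it exceeds $u_*(d)$ by $(\frac32+o(1))/(2d)$. We do not compute the constants $C(k)$. Thus, unlike \cite{Rath}, Theorem \ref{main} gives no numerical bound in a given low dimension.

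\medskip

Here is an outline of the proof. Counting all vacant paths overestimates connectivity, because paths with the same endpoints come in groups. We therefore count only those vacant paths which cannot be improved, in a fixed total order, by a modification of bounded length. Up to lengths polynomial in $d$, the probability that a path is counted is well approximated by a product of factors with bounded memory. This defines a growth rate $\lambda=\lambda(d,u)$, which can be expanded by inclusion--exclusion. If $\lambda\le1-d^{-k}$, a union bound excludes percolation. If $\lambda\ge1+d^{-k}$, a second moment bound gives percolation. The point there is that two counted paths which have separated cannot meet again quickly, so that a reunion costs an arbitrarily high power of $1/d$.

The union bound runs over the tree embeddings of \cite{Rath}, which go back to \cite{SzDec}. The use of second moments along random directed paths goes back to an argument of Kesten (see \cite{CD}), and its weighted form to \cite{Lyons}. Charbonneau and Michelen \cite{CM} recently used these two tools to find the order of the threshold for the vacant set of the Boolean model in high dimension. We also borrow the notion of a bridge from the theory of self-avoiding walks, and the duplication of variables from the theory of correlation inequalities.

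\medskip

Section \ref{s:prelim} contains notation and random walk estimates. In Section \ref{s:paths} we construct $\lambda$. Sections \ref{s:upper} and \ref{s:lower} bound $u_*$ from above and from below in terms of $\lambda$. In Section \ref{s:expansion} we expand $\lambda$ and deduce Theorem \ref{main}.

\section{Preliminaries}\label{s:prelim}

We write $|x|$ for the $\ell^1$-norm, $B(x,\rho)$ for the closed $\ell^1$-ball, and $|K|$ for the cardinality of a set. All paths are nearest-neighbour paths, and $\gamma[i,j]$ is the piece $(\gamma_i,\dots,\gamma_j)$ of $\gamma$. Throughout,
\[
D=2d,\qquad \theta=\ln(d)/d,\qquad |u-\ln(D)|\le1 .
\]
The constants $c,C$ and those in $O(\cdot)$ may depend on the integer parameters fixed below, but not on $d$ or $u$. We always assume that $d$ is large in terms of these parameters. This suffices for \eqref{expansion}, because $u_*(d)<\infty$ for every $d$.

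\subsection{Potential theory}

Let $P_x$ be the law of simple random walk $X$ started at $x$. Let $p_n(x)=P_0[X_n=x]$ and $g(x)=\sum_{n\ge0}p_n(x)$. We write $g(K,K')=\sum_{x\in K,y\in K'}g(x-y)$. The \emph{oriented walk} has i.i.d.\ steps, uniform on $\{e_1,\dots,e_d\}$. Let $\bar p_n$ be the largest $n$-step transition probability of either walk. It is non-increasing in $n$, and $\bar p_1=1/d$.

\begin{lemma}\label{heat}
For fixed $q$ we have $\bar p_{2q}\le Cd^{-q}$. For every $a\ge1$ there is $n_a$, independent of $d$, such that $\bar p_n\le(dn)^{-a}$ for all $n\ge n_a$.
\end{lemma}

\begin{proof}
The steps of a closed path can be matched in opposite pairs, so $p_{2q}(x)\le p_{2q}(0)\le(2q)!\,D^{-q}$. For the oriented walk the bound is $(2q)!\,d^{-2q}$. Now divide the coordinates into $2q+1$ groups of nearly equal size and add up the coordinates in each group. Either walk becomes a walk on $\Z^{2q+1}$ whose nonzero step probabilities are at least $c$, so $\bar p_n\le Cn^{-q}$. The geometric mean of the two bounds gives $\bar p_n\le C(dn)^{-q/2}$ for $n\ge2q$. Take $q=2a+1$.
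\end{proof}

Summing over $n$, we obtain for fixed $a$ and $L$, uniformly in $x$ and $z$,
\begin{equation}\label{green}
\begin{gathered}
g(x)=1_{\{x=0\}}+O(1/d),\qquad g(x,B(z,L))\le C,\\
g(x)\le(d|x|)^{-a}\quad\text{if }|x|\ge n_{a+1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{small}
Fix $\alpha$. If $|K|\le d^\alpha$, then $g(K,K)\le(1+Cd^{-1/3})|K|$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the transition operator of $X$ and $f=|K|^{-1/2}1_K$. Fix $q\ge\max(3\alpha,n_{\alpha+2})$. For $1\le j\le2q$, Jensen's inequality for the spectral measure of $f$ gives
\[
\langle f,\Pi^jf\rangle\le\langle f,\Pi^{2q}f\rangle^{j/2q}\le(d^\alpha\bar p_{2q})^{j/2q}\le Cd^{-j/3}.
\]
The terms with $j>2q$ add up to at most $d^\alpha\sum_{j>2q}\bar p_j\le1/d$.
\end{proof}

We will also use Khas'minskii's lemma. If $\xi_0,\xi_1,\ldots\ge0$ are adapted to a filtration $(\mathcal F_t)$, and if $E[\sum_t\xi_t]$ and all $E[\sum_{t>s}\xi_t\mid\mathcal F_s]$ are at most $1/2$, then
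\begin{equation}\label{khas}
E\Big[\prod_t(1+\xi_t)\Big]\le2 .
\end{equation}
To see this, expand the product: the terms of degree $j$ contribute at most $2^{-j}$.

\subsection{Poissonian description of random interlacements}

The cloud of trajectories is a Poisson process with intensity $u\nu$. The measure $\nu$ is constructed in \cite[Theorem 1.1]{Sz10}, and it gives mass $\capa(K)=\sum_{x\in K}P_x[X_n\notin K\text{ for all }n\ge1]$ to the trajectories that meet $K$. Under $\nu$, the trajectories through $x$, seen from their first visit to $x$, consist of two independent walks from $x$, restricted to the event that the backward one does not return. Hence, for any function $F\ge0$ of the range,
\begin{equation}\label{palm}
\int_{\text{meets }x}F\,d\nu\le E_x\otimes E_x\big[F(\mathrm{range}(X)\cup\mathrm{range}(X'))\big].
\end{equation}
In particular,
\begin{equation}\label{both}
\capa(K)+\capa(K')-\capa(K\cup K')=\nu[\text{meets $K$ and $K'$}]\le2g(K,K').
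\end{equation}
Bounding a return probability by the expected number of returns, we also get
\begin{equation}\label{caplower}
2|K|-g(K,K)\le\capa(K)\le|K| .
\end{equation}

Conditioning on $K\subseteq\V$ amounts to restricting $\nu$ to the trajectories that avoid $K$. We call an event \emph{increasing} if it is preserved by adding trajectories. The numbers of trajectories with the various possible traces on a finite set are independent. So Harris' inequality applies to increasing events that depend on a finite set, for any restriction of $\nu$.

\section{Locally minimal paths}\label{s:paths}

Fix $k\ge1$ and put
\[
\varepsilon=d^{-k},\qquad\alpha=10k+11,\qquad M=d^\alpha .
\]
Using Lemma \ref{heat} and \eqref{green}, we choose integers $L,r,R,\ell$ that depend only on $k$, in this order. Take $L\ge3$ with $\bar p_L\le M^{-11}$, and define
\[
\kappa(x)=d^{2L}\max_{|z|\le2L}g(x+z)^{1/2}.
\]
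Then take $r\ge2L$ and an even $R\ge10r$ such that
\begin{equation}\label{param}
\kappa(x)\le M^{-7}|x|^{-4}\quad\text{for }|x|>r,\qquad\bar p_{R/2}\le M^{-4}d^{-2r}.
\end{equation}
Finally let $\ell=(6\alpha+3)R$.

\subsection{Weights of paths}

Order $\Z^d$ lexicographically. For finite sets we write $K\prec K'$ if $|K|<|K'|$, or if $|K|=|K'|$ and the smallest element of $K\triangle K'$ belongs to $K$. This is a translation invariant total order. We compare self-avoiding paths through their vertex sets. A self-avoiding path is \emph{induced} if its only pairs of neighbouring vertices are the consecutive ones.

\begin{definition}
Let $\gamma$ be an induced path. A \emph{competitor} of $\gamma$ is a self-avoiding path $\eta$ with at most $L$ steps, from some $\gamma_i$ to some $\gamma_j$ with $j<i$, such that $\eta\prec\gamma[j,i]$. Let $A_\gamma$ be the event that $\gamma$ is vacant and none of its competitors is vacant. The \emph{weight} of $\gamma$ is $w(\gamma)=\PP[A_\gamma]$.
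\end{definition}

Weights are invariant under translation and reversal, and $A_\gamma$ implies $A_\sigma$ for every piece $\sigma$ of $\gamma$.

\begin{lemma}\label{minimal}
(a) If $x$ lies in an infinite component of $\V$, then for every $n$ the event $A_\gamma$ occurs for some induced path $\gamma$ with $n$ steps that starts at $x$.

(b) On $A_\gamma\cap A_{\gamma'}$, a piece of $\gamma'$ with at most $L$ steps and both endpoints on $\gamma$ is contained in $\gamma$.
\end{lemma}

\begin{proof}
(a) Take $y$ at graph distance $n$ from $x$ in $\V$, and let $\gamma$ be the $\prec$-minimal vacant path from $x$ to $y$. It is a geodesic of $\V$, so it is induced. A vacant competitor would have the same length as the corresponding piece, and substituting it would give a smaller geodesic.

(b) Let $\sigma'$ be such a piece, and let $\sigma$ be the piece of $\gamma$ with the same endpoints. Since $\sigma'$ is not a competitor of $\gamma$, we have $\sigma\preceq\sigma'$. So $\sigma$ has at most $L$ steps, and by symmetry $\sigma'\preceq\sigma$.
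\end{proof}

\begin{definition}
A \emph{chain} is an injection $\gamma:I\to\Z^d$, with $I\subset\Z$ finite, such that $|\gamma_i-\gamma_j|=1$ if and only if $|i-j|=1$. It is \emph{sparse} if $|\gamma_i-\gamma_j|>r$ whenever $|i-j|\ge R$, and if each ball $B(\gamma_i,\rho)$, $\rho\ge1$, contains at most $M^2\rho$ of its vertices.
\end{definition}

Restrictions of sparse chains are sparse. By \eqref{param}, a sparse chain satisfies
\begin{equation}\label{kappasum}
\sum_{j:\,|j-i|\ge R}\kappa(\gamma_i-\gamma_j)\le M^{-5}\qquad\text{for all }i\in I.
\end{equation}

Let $\gamma$ be a sparse chain and $J\subseteq I$. The maximal intervals of $J$ give induced paths. Let $A_J$ be the intersection of their events $A_\sigma$, and put $w(J)=\PP[A_J]$. Let $\PP^J$ be $\PP$ conditioned on $\gamma(J)\subseteq\V$. For $i\in J$, let $G_i^J$ be the event that none of the competitors of these paths that start at $\gamma_i$ is vacant. For $S\subseteq J$ put $G^J_S=\bigcap_{i\in S}G_i^J$. Then
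\begin{equation}\label{factor}
w(J)=e^{-u\,\capa(\gamma(J))}\,\PP^J[G^J_J].
\end{equation}
The event $G_i^J$ is increasing and is determined by the vacant set in $B_i=B(\gamma_i,L)$. It depends on $J$ only through $J\cap(i-R,i]$.

\begin{lemma}\label{basic}
Let $\gamma:I\to\Z^d$ be a sparse chain with range $K$.

(a) For all $x\in\Z^d$ we have $g(x,K\setminus\{x\})\le C/d$ and $\sum_ig(x,B_i)\le C$.

(b) If $K'$ is disjoint from $K$ and $g(K',K')\le(1+O(d^{-1/3}))|K'|$, then
\[
\PP[K'\subseteq\V\mid A_I]\le\PP^I[K'\subseteq\V]\le(C/d)^{|K'|}.
\]

(c) For $i\in J\subseteq I$ we have $\PP^J[G_i^J]\ge1-C/d$.
\end{lemma}

\begin{proof}
(a) By the strong Markov property it suffices to consider $x\in B_{i_0}$ for some $i_0$. Use \eqref{green} for the indices within distance $R$ of $i_0$, and \eqref{kappasum} for the others.

(b) The first bound is Harris' inequality under $\PP^I$. For the second, \eqref{both}, \eqref{caplower} and (a) give $\capa(K\cup K')-\capa(K)\ge(1-Cd^{-1/3})|K'|$.

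(c) We may assume $J=I$. A competitor cannot be contained in $K$. So it contains an \emph{ear}, by which we mean a self-avoiding path with distinct endpoints in $K$ and $v\ge1$ interior vertices, all outside $K$. Here $v<L$, and the endpoints are among the at most $2R$ points of $K\cap B_i$. At least one of the $v+1$ steps of an ear is in a coordinate in which its endpoints differ, and every other coordinate is used an even number of times. Hence
\begin{equation}\label{ear}
\text{an ear uses at most $v/2$ coordinates in which its endpoints agree.}
\end{equation}
There are thus at most $Cd^{\lfloor v/2\rfloor}$ relevant ears with $v$ interior vertices. By (b), each is vacant with probability at most $Cd^{-v}$. Sum over $v$.
\end{proof}

The proof of (c) also works for any induced path of bounded length, sparse or not. By \eqref{factor}, \eqref{caplower} and Harris' inequality, such a path $\sigma$ with $j$ vertices has
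\begin{equation}\label{short}
w(\sigma)=(1+O(\theta))e^{-uj}.
\end{equation}

\subsection{Decoupling}

Let $\gamma$ be a sparse chain and let $\mathcal E$ be a set of pairs $(i,j)\in I^2$ with $|i-j|\ge R$. Delete every trajectory that meets both $B_i$ and $B_j$ for some $(i,j)\in\mathcal E$. Let $\PP_0$ be the law of the remaining process, let $\PP_0^J$ be $\PP_0$ conditioned on $\gamma(J)$ being vacant, and put $\Delta=\sum_{(i,j)\in\mathcal E}\kappa(\gamma_i-\gamma_j)$.

\begin{lemma}\label{trunc}
For $i\in J$ and $S\subseteq J\subseteq I$ we have $\PP_0^J[G_i^J]\ge1-C/d$ and
\[
0\le\ln\frac{\PP^J[G^J_S]}{\PP^J_0[G^J_S]}\le\Delta,\qquad\Big|\ln\frac{w(J)}{\PP_0[A_J]}\Big|\le\Delta .
\]
\end{lemma}

\begin{proof}
Let $\vartheta=1+C_1/d$ with $C_1$ any fixed constant, and let $N$ be the number of balls $B_i$ that a trajectory meets. A site lies in at most $R$ balls. So Lemma \ref{basic}(a) and \eqref{khas} give $E_x[\vartheta^{2N}]\le2$ for all $x$. By the Cauchy--Schwarz inequality, \eqref{palm} and \eqref{both},
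\begin{equation}\label{pair}
u\int_{\text{meets $B_i$ and $B_j$}}\vartheta^N\,d\nu\le u\,\big(2g(B_i,B_j)\big)^{1/2}\big(4|B_i|\big)^{1/2}\le\kappa(\gamma_i-\gamma_j).
\end{equation}

A deleted trajectory that meets $B_i$ meets two balls $B_{i'},B_{j'}$ with $|i'-i|<R\le|i'-j'|$. By \eqref{pair} and \eqref{kappasum}, the intensity of such trajectories is at most $2RM^{-5}\le1$. They are independent of the remaining ones, so $\PP_0^J[(G_i^J)^c]\le e\,\PP^J[(G_i^J)^c]\le C/d$. Choose $C_1$ so that $\PP_0^J[G_i^J]\ge1/\vartheta$.

Under $\PP^J$, condition on the deleted trajectories, and let $S'$ be the set of $i\in S$ such that one of them meets $B_i$. The conditional probability of $G_S^J$ is at least $\PP_0^J[G_S^J]$. By Harris' inequality it is at most $\PP_0^J[G^J_{S\setminus S'}]\le\vartheta^{|S'|}\PP_0^J[G_S^J]$. The exponential formula for Poisson processes and \eqref{pair} show that $\vartheta^{|S'|}$ has mean at most $e^\Delta$. This proves the first displayed bound. For the second, take $S=J$ and note that the ratio of the probabilities that $\gamma(J)$ is vacant under $\PP$ and under $\PP_0$ lies in $[e^{-\Delta},1]$.
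\end{proof}

\begin{lemma}\label{cut}
Let $\gamma$ be a sparse chain whose index set $I$ is the disjoint union of $J$ and $J'$. Let $n$ be the number of pairs $(i,j)\in J\times J'$ with $|i-j|<R$, and let $\mathcal E$ consist of all other pairs in $J\times J'$. Then
\[
\Big|\ln\frac{w(I)}{w(J)w(J')}\Big|\le Cn\theta+C\Delta .
\]
\end{lemma}

\begin{proof}
We use \eqref{factor}. By \eqref{both}, the capacities contribute at most $Cn\theta+C\Delta$. Let $S$ be the set of indices that occur in the $n$ close pairs. By Harris' inequality and Lemma \ref{basic}(c), omitting the events indexed by $S$ changes the logarithm of each of the three conditional probabilities by $O(n/d)$. By Lemma \ref{trunc}, passing to $\PP_0$ then changes each by at most $\Delta$. For $i\in J\setminus S$ we have $G_i^I=G_i^J$, and a remaining trajectory that meets $B_i$ misses every $B_j$ with $j\in J'$. The same holds with $J$ and $J'$ exchanged. Therefore $\PP_0^I[G^I_{I\setminus S}]=\PP_0^J[G^J_{J\setminus S}]\,\PP_0^{J'}[G^{J'}_{J'\setminus S}]$.
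\end{proof}

In particular, by \eqref{kappasum},
\begin{equation}\label{interval}
w(I)=(1+O(\theta))\,w(J)\,w(I\setminus J)\quad\text{if $J\subseteq I$ is an interval with }|J|\le M+1 .
\end{equation}
Write $\bar w=e^uw$. If a sparse path with at most $M$ steps is cut at a vertex into two pieces $\sigma,\sigma'$, both containing that vertex, then \eqref{interval} and \eqref{short} give
\begin{equation}\label{concat}
\bar w(\gamma)=(1+O(\theta))\,\bar w(\sigma)\,\bar w(\sigma').
\end{equation}

For a path $\gamma=(\gamma_0,\dots,\gamma_n)$ whose pieces with at most $\ell$ steps are all induced, define
\begin{equation}\label{what}
\widehat w(\gamma)=\prod_{i=0}^n\frac{w(\gamma[(i-\ell)_+,i])}{w(\gamma[(i-\ell)_+,i-1])},
\end{equation}
where the empty path has weight $1$. For other paths put $\widehat w(\gamma)=0$. By \eqref{short}, each factor in \eqref{what} equals $(1+O(\theta))e^{-u}$.

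\begin{lemma}\label{memory}
If $\gamma$ is a sparse path with at most $M$ steps, then $w(\gamma)=(1+O(1/M))\,\widehat w(\gamma)$.
\end{lemma}

\begin{proof}
Let $\gamma$ have $n$ steps, where $\ell<n\le M$, and put $n_0=n-\ell$. It suffices to show that the ratios $w([a,n])/w([a,n-1])$ for $a=0$ and $a=n_0$ agree up to a factor $1+O(M^{-3})$.

Let $\mathcal E$ consist of all pairs with $|i-j|\ge R$, so that $\Delta=O(M^{-4})$. Write $\widetilde\PP=\PP_0^{[n_0,n-1]}$, $G_i=G_i^{[0,n]}$ and $q=6\alpha+2$. Define the events
\[
W=A_{[a,n_0+R-1]},\qquad E_l=\bigcap_{0\le i<R}G_{n_0+lR+i}\quad(1\le l\le q),\qquad Y=\{\gamma_n\text{ vacant}\}\cap G_n,
\]
and let $E=E_1\cap\dots\cap E_q$. By Lemma \ref{trunc}, our ratio equals $(1+O(M^{-4}))\,\widetilde\PP[Y\mid W\cap E]$. By \eqref{interval} it is of order $1/d$. Neither $E$ nor $Y$ depends on $a$, so it is enough to prove that
\begin{equation}\label{forget}
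\big|\widetilde\PP[Y\mid W\cap E]-\widetilde\PP[Y\mid E]\big|\le Cd^{-q/2}=CM^{-3}/d .
\end{equation}

Under $\widetilde\PP$, the events to the left of any $E_l$ in the list $W,E_1,\dots,E_q,Y$ are independent of those to its right. Also $\widetilde\PP[E_l^c]\le C/d$. Identify events with their indicators, mark an independent copy of the configuration by primes, and put $\chi_l=1-E_lE_l'$. Then
\[
2\big(\widetilde\PP[WEY]\,\widetilde\PP[E]-\widetilde\PP[WE]\,\widetilde\PP[EY]\big)=\widetilde{\mathbb E}\Big[(W-W')(Y-Y')\prod_{l=1}^q(1-\chi_l)\Big].
\]
Expand the product. A term in which some $\chi_l$ is absent factorizes at $l$. Its left factor has mean zero, because it changes sign when the two copies are exchanged. The one remaining term is at most
\[
\widetilde{\mathbb E}[(W+W')\chi_2\chi_4\cdots\chi_q]\le C\,\widetilde\PP[W]\,d^{-q/2}
\]
in absolute value. Finally, $\widetilde\PP[E]\ge1/2$, and $\widetilde\PP[E\mid W]\ge1/2$ by Harris' inequality under $\PP_0^{[a,n-1]}$. This gives \eqref{forget}.
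\end{proof}

\subsection{The growth rate}

If $\Q$ is a law on infinite paths from the origin and $\gamma$ is a finite path, $\Q(\gamma)$ denotes the probability that the first steps are those of $\gamma$.

\begin{proposition}\label{markov}
There are a number $\lambda=(1+O(\theta))De^{-u}$ and a law $\Q$ with the following properties.

(a) Given the past, each step has $\Q$-probability at most $2/D$.

(b) For every $n$ and every path $\gamma$ with $n$ steps, $\widehat w(\gamma)=(1+O(\theta))e^{-u}\lambda^n\,\Q(\gamma)$.

(c) Let $\widehat Z_n$ be the sum of $\widehat w(\gamma)$ over the paths with $n$ steps from the origin. Then $\widehat Z_{n+1}/\widehat Z_n=\lambda+O(1/M)$ for $n\ge(\alpha+2)\ell$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of induced paths with $\ell-1$ steps, taken modulo translation. For each induced path $\tau$ with $\ell$ steps, let the entry of a matrix $\mathsf A$ at $(\tau[0,\ell-1],\tau[1,\ell])$ be $w(\tau)/w(\tau[0,\ell-1])$. All other entries are zero. Two distinct sites have at most two common neighbours. So each row has $D-O(1)$ nonzero entries, each equal to $(1+O(\theta))e^{-u}$. Consequently, each row of $(e^u\mathsf A/D)^{\ell-1}$ is within $\ell^1$-distance $O(\theta)$ of the uniform law on $\Sigma$.

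Let $\lambda$ be the spectral radius of $\mathsf A$, and let $f\ge0$ be a corresponding eigenvector with $\max f=1$. Since $\lambda$ lies between the smallest and the largest row sum, $\lambda=(1+O(\theta))De^{-u}$. The equation $\mathsf A^{\ell-1}f=\lambda^{\ell-1}f$ shows that $f$ differs from its average by $O(\theta)$. Hence $f=1+O(\theta)$.

Under $\Q$, let the first $\ell-1$ steps be uniform on $\Sigma$, and continue according to the Markov chain $(\sigma_j)$ with transition probabilities $\mathsf A(\sigma,\sigma')f(\sigma')/(\lambda f(\sigma))$. Then (a) is clear, and (b) follows by telescoping. Moreover, with $j=n-\ell+1$,
\[
\widehat Z_n=\lambda^{j}\sum_{\sigma\in\Sigma}w(\sigma)f(\sigma)\,\mathbf E_\sigma[1/f(\sigma_j)].
\]
The $(\ell-1)$-step transition laws of the chain are within distance $O(\theta)$ of the uniform law. So the ranges of the functions $\sigma\mapsto\mathbf E_\sigma[1/f(\sigma_j)]$ span nested intervals of lengths at most $(C\theta)^{\lfloor j/(\ell-1)\rfloor}$. This proves (c).
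\end{proof}

By (a), for any fixed $j\le l$,
\begin{equation}\label{spread}
\Q[\gamma_{i+l}=x\mid\gamma_0,\dots,\gamma_i]\le2^j\bar p_j .
\end{equation}
Call a time $i$ \emph{bad} for $\gamma$ if $|\gamma_i-\gamma_j|\le2r$ for some $j\le i-R/2$. An induced path without bad times is \emph{clean}. Pieces and reversals of clean paths are clean, and a clean path with at most $M$ steps is sparse.

\begin{lemma}\label{visits}
With $\Q$-probability at least $1-1/M$, the first $M$ steps form a clean path. Let $N$ be either the number of bad times up to time $M$, or the number of visits up to time $M$ to a given set of size $O(Md^{2r})$. Then $\mathbf E[C_1^N]\le C$ for every fixed $C_1\ge1$.
\end{lemma}

\begin{proof}
Let $R/2\le i\le M$. Given the path up to time $i-R/2$, the time $i$ is counted in $N$ only if $\gamma_i$ lies in a known set of size $O(Md^{2r})$. By \eqref{spread} and \eqref{param}, this has conditional probability at most $M^{-2}$. The first claim follows, since pieces with $\ell\ge R$ steps are $\Q$-almost surely induced. H\"older's inequality over the residue classes modulo $R/2$ gives $\mathbf E[C_1^N]\le C_1^{R/2}(1+C_1^{R/2}M^{-2})^M$.
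\end{proof}

Let $Z_n$ be the total weight of the clean paths with $n$ steps from the origin. Lemmas \ref{memory} and \ref{visits} and Proposition \ref{markov}(b) give $Z_n=(1+O(1/M))\widehat Z_n$ for $n\le M$. Hence
\begin{align}
Z_n&=(1+O(\theta))e^{-u}\lambda^n&&\text{for }n\le M,\label{Zn}\\
Z_{n+1}/Z_n&=\lambda+O(1/M)&&\text{for }(\alpha+2)\ell\le n<M.\label{ratio}
\end{align}

\section{Upper bound on $u_*$}\label{s:upper}

\begin{proposition}\label{upper}
If $\lambda\le1-\varepsilon$, then almost surely the origin is not in an infinite component of $\V$. Consequently $u_*\le u$.
\end{proposition}

We use the following consequence of \cite[Lemmas 3.2--3.4]{Rath}, in which $S(x,\rho)$ denotes an $\ell^\infty$-sphere. Let $L_0\ge1$ and $N\ge1$. There is a family of at most $(325^d)^{2^N}$ maps $\mathcal T:\{1,2\}^N\to\Z^d$ with two properties.
\begin{itemize}
\item For every infinite self-avoiding path from the origin there is a $\mathcal T$ such that the path meets all of the spheres $S(\mathcal T(v),L_0-1)$, $v\in\{1,2\}^N$.
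\item If the longest common prefix of $v\ne v'$ has length $N-j$, then their spheres are at $\ell^\infty$-distance at least $6^{j-1}L_0$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{upper}]
Take $L_0=M^2$. Suppose that the origin is in an infinite component. By Lemma \ref{minimal}(a), there are a map $\mathcal T$ and induced paths $\gamma^v$ with $M$ vertices, starting on the spheres $S(\mathcal T(v),L_0-1)$, such that all the events $A_{\gamma^v}$ occur. We bound the probability of this for a fixed choice of $\mathcal T$ and of the paths.

For each $v$ and $j$, there are $2^{j-1}$ words $v'$ whose common prefix with $v$ has length $N-j$, and their paths are at distance at least $6^{j-1}M$ from $\gamma^v$. Therefore the vertices visited at times that are not bad form a sparse chain, once the index sets of different paths are shifted far apart. Let $K'$ be the set of the other vertices, and let $N_v$ be the number of bad times of $\gamma^v$. Use Lemma \ref{small} within each path and \eqref{green} between different paths. This gives $g(K',K')\le(1+Cd^{-1/3})|K'|$. By Lemma \ref{basic}(b), \eqref{interval} and Lemma \ref{memory},
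\[
\PP\Big[\bigcap_vA_{\gamma^v}\Big]\le\prod_v\Big((C/d)^{N_v}\prod_\sigma C\,\widehat w(\sigma)\Big).
\]
Here $\sigma$ runs over the at most $N_v+1$ maximal pieces of $\gamma^v$ that contain no bad time. All factors in \eqref{what} are of order $1/d$, and all but the first $\ell$ factors of $\widehat w(\sigma)$ are also factors of $\widehat w(\gamma^v)$. So the term indexed by $v$ is at most $C^{N_v+1}\widehat w(\gamma^v)$.

By Proposition \ref{markov}(b) and Lemma \ref{visits}, the sum of this term over the paths with a given starting point is at most $C\lambda^{M-1}$. Each sphere has at most $(2M^2)^d$ points. So the origin is in an infinite component with probability at most
\[
\big(325^d\,(2M^2)^d\,C\,e^{-\varepsilon(M-1)}\big)^{2^N}.
\]
Since $\varepsilon M\ge d^2$, this tends to zero as $N\to\infty$.
\end{proof}

\section{Lower bound on $u_*$}\label{s:lower}

For induced paths of positive weight, let
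\[
\mathcal R(\gamma,\gamma')=\frac{\PP[A_\gamma\cap A_{\gamma'}]}{w(\gamma)w(\gamma')}.
\]

\begin{proposition}\label{lower}
Suppose that $\lambda\ge1+\varepsilon$. There is $C'(d)<\infty$ such that for every $N$ there is a probability measure $\mu_N$ on induced paths from the origin, of positive weight and with at least $N$ steps, which satisfies
\[
\sum_{\gamma'}\mu_N(\gamma')\,\mathcal R(\gamma,\gamma')\le C'(d)\qquad\text{for all $\gamma$ in its support.}
\]
\end{proposition}

\begin{corollary}\label{lowercor}
If $\lambda\ge1+\varepsilon$, then $u_*\ge u$.
\end{corollary}

\begin{proof}
The variable $\sum_\gamma\mu_N(\gamma)1_{A_\gamma}/w(\gamma)$ has mean $1$ and second moment at most $C'(d)$. So it is positive with probability at least $1/C'(d)$, and then the component of the origin has more than $N$ sites. Let $N\to\infty$.
\end{proof}

The \emph{height} of $x\in\Z^d$ is $h(x)=x_1+\dots+x_d$. Let $H$ be the smallest power of $2$ with $H\ge d^{k+1}$. A \emph{bridge} is a clean path $\beta$ with $h(\beta_n)-h(\beta_0)=H$, where $n$ is its number of steps, and with all other heights strictly between those of its endpoints. Let $\pi_n$ be the law $w/Z_n$ on clean paths with $n$ steps from the origin.

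\begin{lemma}\label{bridge}
There is $n\in[H,M/2]$ such that $\pi_n[\text{bridge}]\ge1/(8M^2)$.
\end{lemma}

\begin{proof}
View paths as sequences of steps. By \eqref{concat} and \eqref{Zn},
\begin{equation}\label{product}
\pi_{n+n'}\le(1+O(\theta))\,\pi_n\otimes\pi_{n'}\qquad\text{if }n+n'\le M.
\end{equation}
By reversal, the final height is symmetric under $\pi_n$. We claim that for $1\le2^j\le H$, its absolute value is at least $2^j$ with probability at least $1/2$ under $\pi_{1024^j}$. This is trivial for $j=0$.

For the induction step, consider $1024$ independent symmetric variables, each of absolute value at least $2^j$ with probability at least $1/2$. By Chebyshev's inequality, at least $256$ of them are that large, except with probability $1/256$. Given the absolute values, the signs are uniform. By the Littlewood--Offord inequality of Erd\H os \cite{Erdos}, the sum then lies in a given open interval of length $2^{j+1}$ with probability at most $\binom{256}{128}2^{-256}\le1/16$. Three such intervals cover $(-2^{j+1},2^{j+1})$, so the sum lies there with probability less than $1/4$. Now \eqref{product} completes the induction.

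Thus the final height is at least $H$ with probability at least $1/4$ under $\pi_{H^{10}}$, and $H^{10}\le M/2$. In that case, the piece that ends at the first visit to height $H$ and starts at the last previous visit to height $0$ is a bridge. There are at most $M^2$ choices for these two times. Take the most likely one and apply \eqref{product} twice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $c_0=8\alpha+r+1$ and $a=4c_0+6L+9$. Fix $m>2r$ with $m\ge n_a$.

\medskip\noindent\emph{Step 1: the measure.}
A \emph{block} consists of a bridge with law $\pi_n[\,\cdot\mid\text{bridge}]$, with $n$ as in Lemma \ref{bridge}, followed by $m$ independent steps of the oriented walk, which we call the \emph{connector}. Let $\mu$ be its law. A block has $n'=n+m<M$ steps and gains height $H+m$. Let $\mu_N$ be the law of the concatenation of $N$ independent blocks.

Such a concatenation $\gamma$ is a sparse path. Indeed, each vertex of a connector is the only vertex of $\gamma$ at its height, so $\gamma$ is induced. Each height is taken at most $M$ times, so a ball of radius $\rho\ge1$ contains at most $3M\rho$ vertices. Finally, suppose that $|\gamma_i-\gamma_j|\le r$ and $|i-j|\ge R$. Comparing heights, one of the two vertices, say $\gamma_i$, lies on a bridge, and $j$ is within $r$ of a time $j'$ of the same bridge. Then $|i-j'|\ge R/2$ and $|\gamma_i-\gamma_{j'}|\le2r$, which is impossible for a clean path.

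By Lemma \ref{bridge}, \eqref{Zn}, \eqref{concat} and \eqref{short}, every block $b$ satisfies
\begin{equation}\label{mu}
\mu(b)\le CM^2\lambda^{-n'}\bar w(b).
\end{equation}

\medskip\noindent\emph{Step 2: a bound on $\mathcal R$.}
Fix $\gamma$ in the support of $\mu_N$. Call a site \emph{shared}, \emph{near} or \emph{far} according as its distance from $\gamma$ is $0$, lies in $[1,r]$, or exceeds $r$. A \emph{run} of a block is a maximal piece that consists of shared sites. As $\gamma$ is induced, a run follows $\gamma$ in one of the two directions. If a block $b$ has $N(b)$ near vertices, it has at most $N(b)+1$ runs.

Let $\gamma'$ have blocks $b^0,\dots,b^{N-1}$. Let $\gamma''$ be the chain of its far vertices, and let $K'$ be the set of its near vertices. After a shift of indices, $\gamma$ and $\gamma''$ together form a sparse chain. By Lemma \ref{basic}(a) for $\gamma'$, the set $K'$ satisfies the hypothesis of Lemma \ref{basic}(b). That lemma and Lemma \ref{cut} give
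\[
\PP[A_\gamma\cap A_{\gamma'}]\le(C/d)^{|K'|}\,w(\gamma)\,w(\gamma'')\exp\Big(\sum_t\Phi(b^t)\Big),
\]
where
\[
\Phi(b)=C\sum_{z\in b\text{ far}}\ \sum_{y\in\gamma}\kappa(z-y)\le M^{-3}
\]
by \eqref{param}. Next we remove from $\gamma'$ the near vertices and the runs $\sigma$ of all its blocks, one at a time. By \eqref{interval},
\[
w(\gamma')\ge w(\gamma'')\,(c/d)^{|K'|}\prod_\sigma c\,w(\sigma).
\]
If two runs overlap at a junction of blocks, this still holds, because removing a vertex from a path does not decrease its weight.

Say that $b$ is \emph{in contact} if it has a vertex that is not far. Say that it is \emph{compatible} if any two successive runs are joined by more than $L$ steps. By Lemma \ref{minimal}(b), $\mathcal R(\gamma,\gamma')=0$ unless all blocks of $\gamma'$ are compatible. Hence $\mathcal R(\gamma,\gamma')\le\prod_t\Psi(b^t)$, where
\[
\Psi(b)=\begin{cases}e^{\Phi(b)}&\text{if $b$ is not in contact,}\\[2pt] 1_{\{b\text{ compatible}\}}\,C^{N(b)+1}\prod_{\sigma\text{ run of }b}w(\sigma)^{-1}&\text{if $b$ is in contact.}\end{cases}
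\]
\emph{Level} $t$ is the set of sites of height $t(H+m)$. For $x,y$ in consecutive levels, let $\mathsf T(x,y)$ be the sum of $\mu(b)\Psi(b)$ over the blocks from $x$ to $y$ that are in contact. Let $\mathsf S(x,y)$ be the sum over the other blocks from $x$ to $y$. It remains to bound $\sum_y(\mathsf S+\mathsf T)^N(0,y)$.

\medskip\noindent\emph{Step 3: blocks in contact.}
We show that, uniformly in $\gamma$ and $t$,
\begin{equation}\label{T}
\sum_{x\in\text{level }t}\ \sum_y\mathsf T(x,y)\le d^{c_0},\qquad\sup_{x,y}\mathsf T(x,y)=O(d^{-a'})\quad\text{for every fixed }a' .
\end{equation}
Let $\Gamma$ be the union of the blocks of $\gamma$ that start in levels $t-1$, $t$ and $t+1$, and let $U$ be its $r$-neighbourhood. Then $|\Gamma|\le3M$ and $|U|\le CMd^r$. For a block starting in level $t$, all shared vertices lie in $\Gamma$ and all near vertices lie in $U$.

Cut a compatible block in contact into pieces $\tau_0,\sigma_1,\tau_1,\dots,\sigma_j,\tau_j$, where $j\ge0$, the $\sigma_i$ are its runs, and consecutive pieces share an endpoint. Pieces with no steps are allowed. Let $l$ be the total number of steps of the runs, and let $N_U(\tau)$ be the number of vertices of $\tau$ in $U$. By \eqref{mu}, \eqref{concat}, Lemma \ref{memory} and Proposition \ref{markov}(b),
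\begin{equation}\label{pieces}
\mu(b)\Psi(b)\le CM^2\,(Cd)^j\,\lambda^{-l}\prod_{i=0}^jC^{N_U(\tau_i)}\Q(\tau_i).
\end{equation}
For given $j$ there are at most $M^{2j}$ choices for the lengths of the pieces. We sum over the pieces in order, with the lengths and the starting point fixed. There are at most two choices for each run. By Lemma \ref{visits}, the sum of $C^{N_U(\tau_i)}\Q(\tau_i)$ over $\tau_i$ is at most $C$. Suppose in addition that $\tau_i$ has at least $q$ steps, with $q$ fixed, and must end in a given set of at most $4M$ sites. Then the Cauchy--Schwarz inequality and \eqref{spread} bound the sum by
\begin{equation}\label{target}
C\,(4M\,2^q\bar p_q)^{1/2}.
\end{equation}
For $0<i<j$ this applies with $q=L$ and the set $\Gamma$, and gives at most $M^{-4}$. So the blocks from $x$ with $j$ runs contribute at most
\begin{equation}\label{jruns}
CM^2(Cd)^jM^{2j}M^{-4(j-1)}\le CM^{6-j}.
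\end{equation}

To sum over $x$ as well, cut $\tau_0$ at its first vertex in $U$, using \eqref{concat}. There are at most $M|U|$ choices for the time and the position of this vertex. The part before it has no other vertex in $U$, and its possible step sequences have total $\Q$-mass at most $1$. The total is therefore at most $CM^6\cdot M|U|\le d^{c_0}$. This is the first bound in \eqref{T}.

For the second bound fix $x$ and $y$, so that every $\tau_i$ ends in $\Gamma\cup\{y\}$. By \eqref{jruns} it suffices to consider each fixed $j$ separately. If $l\ge n'/2$, then $\lambda^{-l}\le(1+\varepsilon)^{-H/2}\le e^{-d/4}$. Otherwise some $\tau_i$ has at least $d/(2j+2)$ steps, and we can apply \eqref{target} to it with $q$ as large as we please. In both cases the contribution is $O(d^{-a'})$ for every $a'$.

\medskip\noindent\emph{Step 4: the other blocks.}
We show that for $s\ge1$,
\begin{equation}\label{S}
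\sum_y\mathsf S^s(x,y)\le2,\qquad\mathsf S^s(x,y)\le2(ds)^{-a/2}.
\end{equation}
Run independent blocks $b^0,b^1,\dots$ from a site $x$ in any level. For $t\ge1$, the $i$-th vertex $z$ of $b^t$ is the sum of $tm$ steps of the oriented walk and an independent variable. By Lemma \ref{heat}, for every $y$,
\[
E[\kappa(z-y)^2]\le Cd^{6L}\sum_{j\ge0}\min(\bar p_{tm},\bar p_j)\le Cd^{6L}\,t\,(dt)^{-a}.
\]
Suppose that $y$ belongs to the block of $\gamma$ that starts $j$ levels above or below $b^t$, and that $z$ is far. Then $\kappa(z-y)^{1/2}\le C(1+j)^{-2}$ by \eqref{param}. We bound one factor $\kappa^{1/2}$ in this way and the other by Jensen's inequality. This gives
\[
E[\Phi(b^t)]\le CM^2\big(d^{6L}\,t\,(dt)^{-a}\big)^{1/4}\le C(dt)^{-2}.
\]
As $\Phi\le M^{-3}$, we have $e^{2\Phi}\le1+4\Phi$ and $\sum_{t\ge0}E[\Phi(b^t)]\le1/8$, uniformly in $x$. By \eqref{khas}, $E[\exp(2\sum_t\Phi(b^t))]\le2$. This gives the first bound in \eqref{S}. The second follows from the Cauchy--Schwarz inequality, because $s$ blocks end at $y$ with probability at most $\bar p_{sm}\le(ds)^{-a}$.

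\medskip\noindent\emph{Step 5: summation.}
Consider a nonnegative kernel from one level to another. The square of its $\ell^2$ operator norm is at most its largest entry times the sum of its entries. So \eqref{T} and \eqref{S} give
\[
\|\mathsf T\|\le1/d,\qquad\|\mathsf T\mathsf S^s\|\le2d^{c_0}(ds)^{-a/4}\quad(s\ge1).
\]
Hence $\sum_{s\ge0}\|\mathsf T\mathsf S^s\|\le1/2$. They also give $\sum_{s\ge0}\|\mathsf S^s(0,\cdot)\|_2\le2$, and they show that the function $\mathsf T\mathsf S^s1$ has $\ell^2$-norm at most $2d^{c_0}$ on each level. Expand $(\mathsf S+\mathsf T)^N$ into $\mathsf S^N$ and the words $\mathsf S^{s_0}(\mathsf T\mathsf S^{s_1})\cdots(\mathsf T\mathsf S^{s_j})$ with $j\ge1$. In such a word, $s_j$ is determined by the other exponents. Therefore
\[
\sum_y(\mathsf S+\mathsf T)^N(0,y)\le2+2\sum_{j\ge1}2^{-(j-1)}\cdot2d^{c_0}=2+8d^{c_0}.\qedhere
\]
\end{proof}

\section{Expansion of the growth rate}\label{s:expansion}

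In this section we use the variables
\[
t=1/D,\qquad y=\ln(D)/D,\qquad s=u-\ln(D).
\]

\begin{lemma}\label{entire}
For every fixed $n$ there is an entire function $F_n$ of three variables, independent of $d$ and with rational Taylor coefficients at the origin, such that $F_n(s,0,0)=e^{-ns}$ and
\[
e^uZ_n=F_n(s,y,t)+O(1/M)\qquad\text{uniformly in }|s|\le1.
\]
\end{lemma}

\begin{proof}
Consider pairs $(\gamma,\mathcal H)$, where $\gamma$ is a clean path with $n$ steps from the origin and $\mathcal H$ is a set of competitors of $\gamma$. Let $K$ be the union of all these paths. By \eqref{law} and the Bonferroni inequalities, for every $q$,
\[
\Big|Z_n-\sum_{|\mathcal H|<q}(-1)^{|\mathcal H|}e^{-u\,\capa(K)}\Big|\le\sum_{|\mathcal H|=q}e^{-u\,\capa(K)}.
\]
Let $j$ be the number of coordinates that $K$ uses. Relabel them as $1,\dots,j$ in increasing order, and call the result the \emph{type} of the pair. Relabelling preserves distances, capacities and the order $\prec$. For fixed $q$, the set of types is finite and does not depend on $d$, and each type occurs $\binom dj$ times.

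Let $v=|K\setminus\gamma|$. The set $K$ arises from $\gamma$ by attaching ears one after another, so $j\le n+v/2$ by \eqref{ear}. After multiplication by $e^u$, a type contributes, up to its sign,
\begin{equation}\label{type}
\binom dj t^{n+v}\cdot e^{-(n+v)s}\cdot\exp\big((\ln(D)+s)(|K|-\capa(K))\big).
\end{equation}
The first factor is a rational polynomial in $t$ that is divisible by $t^{\lceil v/2\rceil}$. So \eqref{type} is $O(t^{v/2})$. A set of bounded size contains boundedly many self-avoiding paths. We can therefore fix $q$ so large that $|\mathcal H|=q$ forces $v\ge2\alpha$, and then the Bonferroni error in $e^uZ_n$ is $O(1/M)$.

For $x$ in a given type and $i\ge1$, the number of paths with $i$ steps from $0$ to $x$ is a rational polynomial in $d$ of degree at most $i/2$. So $p_i(x)$ is a rational polynomial in $t$ without constant term. By Lemma \ref{heat}, the matrix $(g(x-x'))_{x,x'\in K}$ equals the identity plus a matrix of such polynomials, up to $O(t^{\alpha+1})$. The capacity of $K$ is the sum of the entries of its inverse. Hence $|K|-\capa(K)=t\,f_K(t)+O(t^{\alpha+1})$ for a rational polynomial $f_K$. The last factor in \eqref{type} is thus $\exp((y+st)f_K(t))+O(1/M)$. Summing over types defines $F_n$.

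At $y=t=0$ only the types with $v=0$ and $j=n$ survive. These have $\mathcal H=\emptyset$, and they are the $2^nn!$ paths whose steps use distinct coordinates. Each contributes $e^{-ns}/(2^nn!)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=(\alpha+2)\ell$ and $F=F_{n+1}/F_n$. This function is analytic near the origin, and $F(s,0,0)=e^{-s}$. By the implicit function theorem, the equation $F=1$ has an analytic solution $s_*(y,t)$ near the origin, with $s_*(0,0)=0$ and with rational Taylor coefficients.

By \eqref{ratio} and Lemma \ref{entire}, $\lambda=F(s,y,t)+O(1/M)$. Since $\partial_sF=-1$ at the origin and $1/M=o(\varepsilon)$, we get $\lambda\le1-\varepsilon$ at $s=s_*+2\varepsilon$ and $\lambda\ge1+\varepsilon$ at $s=s_*-2\varepsilon$. Proposition \ref{upper} and Corollary \ref{lowercor} now give
\[
|u_*-\ln(D)-s_*(y,t)|\le2d^{-k}.
\]
The terms of degree $j$ in the Taylor series of $s_*$ add up to $P_j(\ln(D))/D^j$, where $P_j$ is a rational polynomial of degree at most $j$. This proves \eqref{expansion}. The polynomials do not depend on $k$, because the coefficients of such an asymptotic expansion are unique.

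\medskip

It remains to find $P_1$ and $P_2$. Take $k=3$. We compute $\ln(Z_{n+1}/Z_n)$ up to $O(\theta^3)$. Call a path \emph{generic} if its steps use distinct coordinates. Among the induced paths of a fixed length, a fraction $O(t)$ are not generic, a fraction $O(t^2)$ repeat a coordinate more than once in total, and a fraction $O(t^3)$ are not clean. Below, $a,b,c$ denote steps in distinct coordinates.

\medskip\noindent\emph{The number of paths.}
When a uniformly chosen induced path is extended by one step, the reverse of its last step is forbidden. If it ends with $(a,b)$, which has probability $1-t+O(t^2)$, then $-a$ is forbidden too. If it ends with $(a,b,c,-a)$, which has probability $t+O(t^2)$, then so is $-b$. Further exclusions have probability $O(t^2)$. So the number of paths grows by the factor $D-2+O(t^2)$. Its logarithm is $\ln(D)-2t-2t^2+O(t^3)$.

\medskip\noindent\emph{The capacity.}
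Up to $O(t^3)$, we have $g(0)-1=g(a)=t+3t^2$, $g(a+b)=2t^2$, and $g(x)=0$ for $|x|\ge3$. For a generic path, the rows of the Green matrix away from the ends therefore add up to $1+3t+13t^2$. Inverting the matrix, we see that each step adds $1-3t-4t^2+O(t^3)$ to the capacity. The capacity of any other induced path differs from the generic value by $O(t^2)$, which is negligible after averaging.

\medskip\noindent\emph{Competitors of generic paths.}
Condition on a generic path $\gamma$ being vacant. Its competitors arise by permuting the steps of a piece. Exchanging two consecutive steps moves one vertex, and the new vertex has two neighbours on $\gamma$. It adds $1-5t+O(t^2)$ to the capacity, so it is vacant with probability $\varrho+O(\theta^3)$, where $\varrho=e^{-u(1-5t)}$. Any two relevant sites off $\gamma$ are both vacant with probability $\varrho^2+O(\theta^3)$. We may thus compute as if these sites were vacant independently with probability $\varrho$.

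To second order, only exchanges at one or two corners and permutations of three consecutive steps matter. For a uniformly chosen generic path, whether an exchange gives a competitor is independent at non-adjacent corners. So the logarithm of the average probability that no competitor is vacant is an affine function of $n\ge2$, up to $O(t^3)$. We read off its slope from $n=2$ and $n=3$. There, $n!\,\varrho^{n-1}$ times the average is the probability that two opposite corners of an $n$-cube are joined by a geodesic with vacant interior. This equals $2\varrho-\varrho^2$ for $n=2$, and $6\varrho^2-6\varrho^3-3\varrho^4+O(\varrho^5)$ for $n=3$. The slope is
\[
\ln(1-\varrho-\tfrac12\varrho^2)-\ln(1-\tfrac12\varrho)+O(t^3)=-\tfrac12\varrho-\tfrac78\varrho^2+O(t^3).
\]

\medskip\noindent\emph{Competitors of paths with one repeated coordinate.}
A competitor with exactly two vertices off the path cannot use a new coordinate, since it would be too long. So by \eqref{ear}, competitors with at least two such vertices contribute $O(t^2)$, which is negligible on this $O(t)$ fraction of paths. We only need the mean number of sites whose vacancy alone creates a competitor. For generic paths it is $\frac12$ per corner. Two patterns change this, and each has frequency $t+O(t^2)$ per step. In the pattern $(a,a)$ no exchange is possible, which lowers the mean by $\frac12$. In the pattern $(a,b,c,-a)$, started at $x$, both $x+b$ and $x+c$ give shortcuts. They replace the first and the third exchange, which both lead to $x+b$, so the mean rises by $1$. The net contribution to the logarithm is $-\frac12t\varrho$ per step.

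\medskip

Adding up and using \eqref{ratio}, we find
\begin{equation}\label{loglambda}
\ln(\lambda)=\ln(D)-2t-2t^2-u(1-3t-4t^2)-\tfrac12\varrho-\tfrac78\varrho^2-\tfrac12t\varrho+O(\theta^3).
\end{equation}
At $s=s_*$ the left-hand side is $O(1/M)$. To first order this gives $s_*=3y-\frac52t+O(\theta^2)$. Hence $\varrho=t+2yt+\frac52t^2+O(\theta^3)$, and \eqref{loglambda} becomes
\[
u\,(1-3t-4t^2)=(1-t^2)\ln(D)-\tfrac52t-\tfrac{37}8t^2+O(\theta^3).
\]
Therefore
\[
u_*=\ln(D)+\big(3\ln(D)-\tfrac52\big)t+\big(12\ln(D)-\tfrac{97}8\big)t^2+O(\theta^3).\qedhere
\]
\end{proof}

The last computation can be checked against a known result. Replacing capacity by cardinality turns both $1-3t-4t^2$ and $1-5t$ into $1$. The right-hand side of \eqref{loglambda} then vanishes, to the stated order, at $e^{-u}=t+\frac52t^2+\frac{31}4t^3$. These are the three terms of the threshold of Bernoulli site percolation found in \cite{HM}.

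\end{document}
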